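# Definably Amenable Radicals and Ellis Groups in NIP Theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yao and Zhang computed the Ellis groups of groups definable over $\mathbb R$ or $\mathbb Q_p$ by factoring out a definably amenable radical and passing to a minimal parabolic subgroup of the quotient. They conjectured that such a radical exists in every NIP group.

We prove that every group $G$ definable in an NIP theory has a largest definably amenable type-definable normal subgroup. It is an intersection of definable normal subgroups, and it is definable when $G$ is strongly dependent. The main point is that the kernel of the action of $G$ on a minimal proximal flow generated by an externally definable set is definable in the original language.

We also carry out the second step over an arbitrary infinite NIP field $K$: a reductive group has the same Ellis group as a minimal parabolic subgroup. For a split group of rank $r$, this group is $(K^\times/(K^\times)^{00})^r$. Finally, we disprove a second conjecture of Yao and Zhang by showing that the validity of Newelski's conjecture is not a definable condition in $o$-minimal families.

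## 1 Introduction

This paper concerns NIP groups which need not be definably amenable. Let $G$ be a group definable over a model $M$ of an NIP theory. The space $S_G(M^{\rm ext})$ of ultrafilters of externally definable subsets of $G(M)$ is both a $G(M)$-flow and a compact semigroup. Its minimal left ideals are unions of isomorphic groups, the *ideal groups*. Their isomorphism type is the *Ellis group* $\mathcal E(G,M)$. Newelski [N] showed that $p\mapsto p/G^{00}$ maps each ideal group onto $G/G^{00}$. One says that *Newelski's conjecture holds for $G$* over $M$ if this map is injective.

Chernikov and Simon [CS] proved that it is injective when $G$ is definably amenable. It is not injective for $\mathrm{SL}_2$ over $\mathbb R$ [GPP], $\mathbb Q_p$ [PPY] or $\mathbb C((t))$ [Ki]. Bao and Yao [BY] treated split reductive $p$-adic groups. For a general NIP field $K$, Jagiella [J] showed that $\mathrm{SL}_2(K)$ is a counterexample whenever $K^\times\ne(K^\times)^{00}$.

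Yao and Zhang [YZ] computed the Ellis group of every group definable over $\mathbb Q_p$ or over an $o$-minimal expansion of $\mathbb R$. They first show that such a group is an extension of a semisimple group by a definably amenable one. They then reduce the computation to the preimage of a minimal parabolic subgroup. They predicted that the first step is a general phenomenon.

**Conjecture** ([YZ, Conjecture 1]). *Every NIP group has a maximal definably amenable normal subgroup, and any two such subgroups are commensurable.*

The proof in [YZ] uses linear representations, the Kneser–Tits theorem and the structure theory of [PYZ]. None of these is available for an abstract NIP group. Our first theorem constructs the radical in general.

**Theorem A** (= Theorem 1). *Every $\emptyset$-definable group $G$ in an NIP theory has a normal subgroup $\mathrm{Rad}(G)$ with the following properties.*

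1. *$\mathrm{Rad}(G)$ is an intersection of $\emptyset$-definable normal subgroups $N$ with $\mathrm{Rad}(G/N)=1$.*
2. *$\mathrm{Rad}(G)$ is definably amenable.*
3. *$\mathrm{Rad}(G)$ contains every normal subgroup which preserves a Keisler measure on $G$. In particular, it is the largest definably amenable type-definable normal subgroup of $G$.*
4. *$\mathrm{Rad}(N)=N\cap\mathrm{Rad}(G)$ for every definable normal subgroup $N$.*

**Theorem B** (= Theorem 2). *A descending chain of definable normal subgroups of an NIP group $G$ has at most $\operatorname{dp-rk}(G)$ factors which are not definably amenable. If $G$ is strongly dependent, then $\mathrm{Rad}(G)$ is definable and $\mathrm{Rad}(G/\mathrm{Rad}(G))=1$.*

Thus the conjecture holds for all NIP groups if type-definable subgroups are allowed, and with a definable subgroup for all strongly dependent groups. In both cases the subgroup is unique. We do not know whether $\mathrm{Rad}(G)$ is definable in every NIP group.

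The second step of [YZ] depends on compact homogeneous spaces and standard part maps. For algebraic groups we show that no topology is needed. The field below may carry any additional NIP structure.

**Theorem C** (= Theorem 4 and Corollary 3.6.1). *Let $K$ be an infinite field definable over an NIP structure $M$. Let $\mathbf G$ be a connected reductive group over $K(M)$, with a maximal split torus $\mathbf A$ and a minimal parabolic subgroup $\mathbf P\supseteq\mathbf A$. Then*
$$\mathcal E(\mathbf G(K),M)\cong\mathcal E(\mathbf P(K),M)\cong\mathcal E(Z_{\mathbf G}(\mathbf A)(K),M).$$
*If $\mathbf G$ is quasi-split, this group is $\mathbf T(K)/\mathbf T(K)^{00}$, where $\mathbf T$ is the maximal torus $Z_{\mathbf G}(\mathbf A)$.*

Our model for Theorem A is Furman's theorem [F] that the amenable radical of a locally compact group is the kernel of its action on the Furstenberg boundary. Definable proximal flows are studied in [KP] and [Z]. It is known that they detect the failure of definable amenability in NIP theories (see [Z, §4]). We need to locate their kernels. To do so we construct enough *zero-dimensional* proximal flows, combining Glasner's quasifactor construction [Gl] with a Baire category argument in the spirit of [CS]. We then show that each formula gives rise to only finitely many kernels, which forces these kernels to be definable.

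Theorem C rests on an identity in $S_G(M^{\rm ext})$ whose failure would give the independence property. Products indexed by subsets are used in a similar way in the Baldwin–Saxl lemma and, for abelian groups, in [CGK].

Section 2 collects the facts we use. Section 3 contains the proofs. Subsections 3.1–3.3 introduce boundary sets, construct them, and prove that their kernels are definable. Subsection 3.4 proves Theorems A and B. Subsections 3.5 and 3.6, which are independent of the preceding four, prove Theorem C for abstract groups with a big cell. Subsection 3.7 returns to Newelski's conjecture and refutes the conjecture in the final remark of [YZ].

## 2 Preliminaries

### 2.1 Notations

Throughout, $T=T^{\rm eq}$ is a complete NIP theory in a language $\mathcal L$, and $\mathbb M$ is its monster model. Our general reference is [Si]. A definable set is identified with its set of $\mathbb M$-points. Results about an arbitrary model $M$ also apply to $\mathbb M$, by working in a larger monster.

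We write $\mathrm{Def}^{\rm ext}(G(M))$ for the algebra of externally definable subsets of $G(M)$. These are the traces on $G(M)$ of sets definable in elementary extensions. The expansion of $M$ by all externally definable relations is $M^{\rm ext}$.

**Fact 2.1.1** ([Sh]). *$\mathrm{Th}(M^{\rm ext})$ is NIP and eliminates quantifiers. Consequently, all types over $M^{\rm ext}$ are definable, and a set definable in $M'\succ M^{\rm ext}$ is externally definable in the $\mathcal L$-reduct of $M'$.*

We take $\mathbb M$ to be a special model of strong limit cardinality with large cofinality. The uniqueness of special models then gives the following: if $\mathcal L_0\subseteq\mathcal L$ is countable and $M\prec\mathbb M|\mathcal L_0$ is countable, then $\mathbb M|\mathcal L_0$ expands to an elementary extension of $M^{\rm ext}$.

A *measure* is a finitely additive probability measure on a Boolean algebra. A *Keisler measure* on $G$ is a measure on its definable subsets. A set of group elements *preserves* a measure if the corresponding left translations do. A type-definable $H\le G$ is *definably amenable* if it preserves a Keisler measure giving measure $1$ to every definable set containing $H$.

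An *ict-pattern of depth $\kappa$* in $G$ consists of formulas $\psi_i(x,y_i)$ and parameters $b_{i,j}$, for $i<\kappa$ and $j<\omega$, with the following property. For every $\eta:\kappa\to\omega$, some $a\in G$ satisfies $\psi_i(a,b_{i,j})$ exactly when $j=\eta(i)$. The supremum of the finite depths is $\operatorname{dp-rk}(G)$. The group is *strongly dependent* if there is no pattern of depth $\omega$.

### 2.2 Definable topological dynamics

For types $p,q$ over $M^{\rm ext}$, let $p\otimes q$ be the type of $(a,b)$, where $a\models p$ and $b$ realizes the heir of $q$ over $M,a$. This operation is associative and commutes with definable maps applied in each coordinate. For $p,q\in S=S_G(M^{\rm ext})$, the product $pq$ is the type of $ab$. Equivalently,
$$A\in pq\iff\{g\in G(M):g^{-1}A\in q\}\in p.$$
We identify elements of $G(M)$ with their types.

By a *compact semigroup* we mean a compact Hausdorff semigroup in which $p\mapsto pq$ is continuous for each $q$. An idempotent is *minimal* if it belongs to a minimal left ideal.

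**Fact 2.2.1** ([HS, Chapters 1–2]). *Let $\Sigma$ be a compact semigroup.*

1. *Minimal left ideals exist, are closed, contain idempotents, and lie in every nonempty two-sided ideal.*
2. *An idempotent $u$ is minimal if and only if $u\Sigma u$ is a group. These groups, the ideal groups of $\Sigma$, are all isomorphic.*
3. *For every idempotent $e$ there is a minimal idempotent $u$ with $u=eue$.*

For $p\in S$ and $C\subseteq S$, put $p\circ C=\bigcap_{B\in p}\overline{BC}$. This is the set of limits of nets $g_ic_i$ with $g_i\in G(M)$, $g_i\to p$ and $c_i\in C$.

**Fact 2.2.2** ([Gl, Chapter IX], [Rz, Appendix A]). *We have $pC\subseteq p\circ C$ and $p\circ(q\circ C)\subseteq(pq)\circ C$. On an ideal group $E=uSu$, the map $C\mapsto E\cap(u\circ C)$ is the closure operator of a quasi-compact topology, the $\tau$-topology, in which translations are homeomorphisms.*

A flow is *proximal* if for any two points $x,y$ there is a net of group elements $g_i$ with $\lim g_ix=\lim g_iy$.

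**Fact 2.2.3** ([Gl, Chapters II–III]).

1. *In a minimal proximal flow, every finite set can be moved into every nonempty open set.*
2. *An affine flow on a nonempty compact convex subset of a locally convex space has a minimal proximal subflow.*

**Lemma 2.2.4.** *Let $\rho:S\to Y$ be a continuous equivariant map to a proximal flow. If $p$ lies in a minimal left ideal, then $\rho(pq)=\rho(p)$ for all $q\in S$.*

*Proof.* Since $\rho(rs)=\lim_{g\to r}g\rho(s)$, the value $\rho(rs)$ depends only on $r$ and $\rho(s)$. Proximality gives $r\in S$ with $\rho(rpq)=\rho(rp)$. Minimality gives $r'\in S$ with $r'rp=p$. Hence $\rho(pq)=\rho(r'rpq)=\rho(r'rp)=\rho(p)$. ∎

### 2.3 NIP and definable amenability

The following are, in order, a consequence of the VC theorem, the constructibility of definitions of invariant types, and a case of the $(p,q)$-theorem. The first two are applied in $M^{\rm ext}$.

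**Fact 2.3.1** ([HP, §4]). *Let $\mu$ be a measure on $\mathrm{Def}^{\rm ext}(G(M))$, let $A$ belong to this algebra, and let $\varepsilon>0$. There are $p_1,\dots,p_n\in S$ such that*
$$\Big|\mu(gA)-\tfrac1n\,|\{i:gA\in p_i\}|\Big|\le\varepsilon\quad\text{for all }g\in G(M).$$

**Fact 2.3.2** ([HP, Proposition 2.6]). *For $q\in S$ and clopen $W\subseteq S$, the set $\{p\in S:qp\in W\}$ is a finite Boolean combination of closed sets.*

**Fact 2.3.3** ([Ma]). *For every $d$ there are $m,n$ with the following property. If a family of subsets of a finite set has VC-dimension at most $d$, and any $m$ or fewer of its members have a common point, then some set of at most $n$ points meets every member.*

**Fact 2.3.4** ([CPS, Theorem 2.5 and §3]). *Every Keisler measure over $M$ has a global heir which is invariant under $\mathrm{Aut}(\mathbb M/M)$. There is a map $F_M$ from such invariant global measures to measures over $M^{\rm ext}$ which commutes with push-forward along $M$-definable maps.*

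**Corollary 2.3.5.** *If $H\subseteq G(M)$ preserves a measure on the $M$-definable subsets of $G$, then $H$ preserves a measure on $\mathrm{Def}^{\rm ext}(G(M))$.*

*Proof.* We follow the argument of [CPS] for $H=G(M)$. Name the elements of $M$, and let $\nu$ be an invariant heir of the given measure. If $h\in H$ did not preserve $\nu$, there would be $\varphi$, $a$ and $r$ with $\nu(\varphi(x,a))>r$ and $\nu(\neg\varphi(hx,a))>1-r$. By the definition of an heir, the same inequalities would hold for some $a\in M$, which is impossible. So $H$ preserves $\nu$, and hence $F_M(\nu)$. ∎

**Fact 2.3.6** ([CS], [CPS]). *Let $G$ be a definably amenable $M$-definable group. Then Newelski's conjecture holds for $G$. If also $G=G^{00}$, then $G(M)$ fixes a point of $S_G(M^{\rm ext})$.*

**Lemma 2.3.7.** *Suppose that a definable group $V$ has a finite central series of definable subgroups whose factors are definable vector spaces over infinite definable fields. Then $V$ is definably amenable and $V=V^{00}$.*

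*Proof.* The group is nilpotent, hence amenable. If $F$ is an infinite definable field, then $(F,+)^{00}$ is a nonzero ideal, so it equals $F$. A vector space is a union of lines, so $V^{00}$ contains the last nontrivial term of the series. Factor out this term and use induction. ∎

### 2.4 Algebraic groups

Let $\mathbf G\le\mathrm{GL}_m$ be a smooth connected algebraic group over a field $k$, and let $\lambda:\mathbb G_m\to\mathbf G$ be a cocharacter over $k$. Write the matrix algebra as $\bigoplus_{n\in\mathbb Z}\mathfrak m_n$, where conjugation by $\lambda(t)$ acts on $\mathfrak m_n$ as $t^n$. Put
$$\mathbf V=\mathbf G\cap(1+\mathfrak m_{>0}),\qquad\mathbf L=Z_{\mathbf G}(\lambda),\qquad\mathbf U=\mathbf G\cap(1+\mathfrak m_{<0}).$$

**Fact 2.4.1** ([CGP, Proposition 2.1.8]). *The group $\mathbf L$ normalizes $\mathbf V$ and $\mathbf U$, and multiplication $\mathbf V\times\mathbf L\times\mathbf U\to\mathbf G$ is an open immersion.*

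**Lemma 2.4.2.** *If $F$ is an infinite field in which $n\ge1$ is invertible, then the $n$-th powers generate $(F,+)$.*

*Proof.* They generate an infinite subring $R$, which is a field because $x^{-1}=x^{n-1}(x^{-1})^n$. For $x\in F$, the polynomial $(X+x)^n$ maps $R$ into $R$. By interpolation its coefficients lie in $R$. So $nx\in R$, and $x\in R$. ∎

## 3 Main results

In Subsections 3.1–3.4, $G$ is $\emptyset$-definable. In Subsections 3.1–3.3 we fix a model $M$ and write $\Gamma=G(M)$ and $S=S_G(M^{\rm ext})$.

### 3.1 Boundary sets

For $D\in\mathrm{Def}^{\rm ext}(\Gamma)$, let $\langle D\rangle$ be the Boolean algebra generated by the left translates of $D$. Its Stone space $X_D$ is a $\Gamma$-flow, and the kernel of the action is
$$\ker D=\{g\in\Gamma:ghD=hD\text{ for all }h\in\Gamma\}.$$
This is a normal subgroup definable in $M^{\rm ext}$. Every member of $\langle D\rangle$ is a union of its cosets.

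**Definition 3.1.1.** An externally definable set $D\subseteq\Gamma$ is a *boundary set* if $X_D$ is minimal and proximal.

Equivalently, every pair of points of $X_D$ can be moved into every nonempty clopen set. Since $X_D^2$ is compact and the image of $\Gamma^2$ is dense in it, this amounts to the following condition:

$(*)$ For every nonempty $B\in\langle D\rangle$, finitely many sets $gB\times gB$ cover $\Gamma\times\Gamma$.

**Lemma 3.1.2.** *Let $D$ be a boundary set. If $H\trianglelefteq\Gamma$ preserves a measure $\mu$ on $\langle D\rangle$, then $H\le\ker D$.*

*Proof.* Suppose that $g\in H$ moves a point of $X_D$. Then $gB\cap B=\emptyset$ for some nonempty $B\in\langle D\rangle$. For each $t\in\Gamma$, the sets $tB$ and $(tgt^{-1})tB$ are disjoint and have equal measure. So $\mu(tB)\le1/2$.

Extend $\mu$ to $\mathrm{Def}^{\rm ext}(\Gamma)$, and take $p_1,\dots,p_n$ from Fact 2.3.1 for $B$ and $\varepsilon=1/4$. By Fact 2.2.3(1), some translate $tB$ belongs to every $p_i$. Then $\mu(tB)\ge3/4$, a contradiction. ∎

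**Lemma 3.1.3.** *If $D$ is a boundary set and $M'\succ M^{\rm ext}$, then $D(M')$ is a boundary subset of $G(M')$. Its kernel is the interpretation of $\ker D$ in $M'$.*

*Proof.* The set $D(M')$ is externally definable by Fact 2.1.1, and the assertion about kernels is clear. Fix $k$, and let $B$ be a nonempty Boolean combination of $k$ translates of $D$. It suffices to bound the number of sets needed in $(*)$ in terms of $k$ and $D$ alone, since $(*)$ is then expressed by first-order sentences.

For $a,b\in\Gamma$, let $F_{a,b}=\{g\in\Gamma:a,b\in gB\}$. By NIP, this family has VC-dimension at most some $d$ depending only on $k$ and $D$. Take $m,n$ for $d$ as in Fact 2.3.3. By Fact 2.2.3(1) and compactness of $X_D^{2m}$, there is a finite $F\subseteq\Gamma$ such that any $2m$ elements of $\Gamma$ lie in $gB$ for some $g\in F$. Thus any $m$ of the sets $F\cap F_{a,b}$ meet. Hence there are $g_1,\dots,g_n$ such that every $F_{a,b}$ contains some $g_i$. The sets $g_iB\times g_iB$ cover $\Gamma\times\Gamma$. ∎

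Call a sequence $D_1,\dots,D_n$ of boundary sets *irredundant* if, for each $i$, the group $H_i=\bigcap_{j<i}\ker D_j$ is not contained in $\ker D_i$. Here $H_1=\Gamma$.

**Lemma 3.1.4.** *Let $D_1,\dots,D_n$ be irredundant.*

1. *Some translates $t_1D_1,\dots,t_nD_n$ are Boolean independent.*
2. *For every $m$ there are sets $B_{i,j}$ ($i\le n$, $j\le m$), each a Boolean combination of two translates of $D_i$, with the following property. For every $\eta:\{1,\dots,n\}\to\{1,\dots,m\}$, some $a\in\Gamma$ lies in $B_{i,j}$ exactly when $j=\eta(i)$.*

*Proof.* We choose the sets for $i=1,\dots,n$ in turn. We keep a finite set $F\subseteq\Gamma$ witnessing the patterns obtained so far, starting with $F=\{1\}$.

At stage $i$, suppose we are given $x\in X_{D_i}$, finitely many $B_j\in\langle D_i\rangle$, and finitely many $h_l\in H_i$. By Fact 2.2.3(1), there is $t\in\Gamma$ such that each element of $t^{-1}F$ lies in the same sets $h_l^{-1}B_j$ as $x$. Then, for $a\in F$,
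$$(th_lt^{-1})a\in tB_j\iff h_lx\in B_j.$$
Since $th_lt^{-1}\in H_i$, the elements $a$ and $(th_lt^{-1})a$ lie in the same members of $\langle D_1\rangle,\dots,\langle D_{i-1}\rangle$. So, after replacing the $B_j$ by the $tB_j$, we can combine every earlier pattern with every pattern that a point $h_lx$ realizes on the $B_j$.

For (1), choose $x$ and $h\in H_i$ with $hx\ne x$. Some translate of $D_i$ separates these two points, and we use that translate.

For (2), note that $H_i$ has no finite orbit in $X_{D_i}$, by Lemma 3.1.2. Let $x_\infty$ be an accumulation point of an orbit $H_ix$. Recursively choose $x_j\in H_ix\setminus\{x_\infty\}$ and sets $A_j$ as follows. The point $x_j$ lies outside $A_0,\dots,A_{j-1}$. The set $A_j$ is a translate of $D_i$ or of its complement which contains $x_j$ but not $x_\infty$.

Thus $x_l\notin A_j$ for $l>j$. By Ramsey's theorem, we may assume that the truth value of $x_l\in A_j$ is constant for $l<j$. For $j\ge1$, put $B_j=A_j$ if it is false, and $B_j=A_j\setminus A_{j-1}$ if it is true. Then $x_l\in B_j$ exactly when $l=j$, as needed. ∎

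### 3.2 The construction of boundary sets

In this subsection $M$ is countable. Fix a minimal idempotent $u\in S$, and put
$$\mathcal M=Su,\qquad E=uSu,\qquad C=\{ugu:g\in\Gamma\}\subseteq E.$$
The group $E$ acts on $\mathcal M$ on the right by homeomorphisms which commute with $\Gamma$.

**Lemma 3.2.1.** $E\subseteq u\circ C$.

*Proof.* Suppose that $k\in E\setminus(u\circ C)$. There are $B\in u$ and a clopen $W\subseteq\mathcal M$ with $k\in W$ and $BC\cap W=\emptyset$. Let $Z=\{z\in E:Bz\cap W=\emptyset\}$. Then $k\notin u\circ Z$, so $E\setminus Z$ has nonempty $\tau$-interior. By quasi-compactness,
$$E=\bigcup_{i\le n}(E\setminus Z)k_i$$
for some $k_1,\dots,k_n\in E$.

For $h\in B$, let $Q_h=\{p\in\mathcal M:hup\in W\}$. If $p\in\mathcal M$, then $upk_i^{-1}\in E\setminus Z$ for some $i$, so $pk_i^{-1}\in Q_h$ for some $h\in B$. Thus the countably many sets $Q_hk_i$ cover $\mathcal M$.

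By Baire's theorem, some $Q_h$ is somewhere dense. Its boundary is nowhere dense by Fact 2.3.2, so it has nonempty interior. It therefore contains a point $gu$ of the dense orbit $\Gamma u$. Now $hugu\in BC\cap W$, a contradiction. ∎

**Proposition 3.2.2.** *The intersection of the kernels of all boundary subsets of $\Gamma$ preserves a measure on $\mathrm{Def}^{\rm ext}(\Gamma)$.*

*Proof.* The measures on $\mathrm{Def}^{\rm ext}(\Gamma)$ form an affine flow. Let $Y$ be a minimal proximal subflow, and let $\mu\in Y$. By Fact 2.3.1 and definability of types, each function $g\mapsto(g\mu)(A)$ is a uniform limit of functions with finitely many values and externally definable fibres. Hence $g\mapsto g\mu$ extends to a continuous equivariant map $\rho:S\to Y$. By minimality, $\rho(\mathcal M)=Y$.

Suppose that $g\in\Gamma$ moves a point of $Y$. It suffices to find a boundary set $D$ with $g\notin\ker D$. Choose a nonempty open $O\subseteq Y$ with $gO\cap O=\emptyset$, and a nonempty clopen $W\subseteq\mathcal M$ with $\rho(W)\subseteq O$. Put
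$$A=\{h\in\Gamma:hug'u\in W\text{ for some }g'\in\Gamma\}.$$
The type $u\otimes u$ is definable, so $A$ is externally definable by Fact 2.1.1. Let $W'=\{p\in\mathcal M:A\in p\}$, a clopen subset of $\mathcal M$. We have
$$W'=\{p\in\mathcal M:(p\circ C)\cap W\ne\emptyset\}.$$
Indeed, if $A\in p$, then $BC$ meets $W$ for every $B\in p$, and compactness applies. If $A\notin p$, then $B=\Gamma\setminus A$ belongs to $p$, and $\overline{BC}$ misses $W$.

We check three properties of $W'$.

*It is nonempty.* For $p\in\mathcal M$, Lemma 3.2.1 gives $p=pu\in p\circ(u\circ C)\subseteq p\circ C$. So $W\subseteq W'$.

*It is invariant under $E$.* For $p\in\mathcal M$ and $k\in E$, the same lemma gives
$$p\circ C\subseteq p\circ(kE)\subseteq p\circ(k\circ(u\circ C))\subseteq(pk)\circ C.$$

*It satisfies $\rho(W')\subseteq O$.* By Lemma 2.2.4, $\rho(hc)=\rho(hu)$ for $h\in\Gamma$ and $c\in C$. Passing to limits, we see that for $p\in\mathcal M$ the map $\rho$ is constant on $p\circ C$, with value $\rho(pu)=\rho(p)$. Hence $\rho(W')\subseteq\rho(W)$.

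Now let $D=\{h\in\Gamma:hu\in W'\}$. Since $\Gamma u$ is dense in $\mathcal M$, the algebra $\langle D\rangle$ is equivariantly isomorphic to the algebra generated by the translates of $W'$. So $X_D$ is a factor of $\mathcal M$, and is minimal. The factor map is constant on $E$-orbits. For $p,q\in\mathcal M$, both $up$ and $uq$ lie in $E$ and therefore have the same image. Hence $X_D$ is proximal.

Finally, $W'\ne\emptyset$ and $gW'\cap W'=\emptyset$. So $g\notin\ker D$. ∎

### 3.3 The definability of kernels

The model $M$ is again arbitrary.

**Lemma 3.3.1.** *Let $\mathcal D$ be a family of boundary subsets of $\Gamma$ which are traces of instances of a single formula. Then $\{\ker D:D\in\mathcal D\}$ is finite.*

*Proof.* Suppose that $K_0>\dots>K_n$ are intersections of groups $\ker D$ with $D\in\mathcal D$. Choose $D_i\in\mathcal D$ whose kernel contains $K_i$ but not $K_{i-1}$. This sequence is irredundant, so $n$ is bounded by Lemma 3.1.4(1) and NIP. Thus these intersections satisfy both chain conditions. In particular, each is a finite intersection and is externally definable.

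Suppose that there are infinitely many kernels. Among the infinite sets $\mathcal N$ of kernels, choose one for which $N_0=\bigcap\mathcal N$ is maximal. A group properly containing $N_0$ then lies in only finitely many members of $\mathcal N$.

Consider the groups which are minimal among the intersections of members of $\mathcal N$ properly containing $N_0$. Every member of $\mathcal N$ other than $N_0$ contains one. So there are infinitely many of them, say $H_1,H_2,\dots$. They are normal and $H_i\cap H_j=N_0$ for $i\ne j$. Hence they commute with one another modulo $N_0$.

No $H_i/N_0$ is abelian. Otherwise $H_i$ would preserve a measure on $\langle D\rangle$ whenever $\ker D\in\mathcal N$, and Lemma 3.1.2 would give $H_i\le N_0$. Choose $a_i,b_i\in H_i$ with $[a_i,b_i]\notin N_0$. For finite $J$, put $b_J=\prod_{j\in J}b_j$. Then
$$[a_i,b_J]\notin N_0\iff i\in J.$$
Since $N_0$ is externally definable, this contradicts NIP. ∎

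**Proposition 3.3.2.** *If $D\subseteq\Gamma$ is a boundary set, then $\ker D$ is definable in the $\mathcal L$-structure $M$.*

*Proof.* Take a sufficiently saturated $M'\succ M^{\rm ext}$ whose $\mathcal L$-reduct is sufficiently strongly homogeneous. By Lemma 3.1.3, $D'=D(M')$ is a boundary set. Its images under $\mathcal L$-automorphisms of $M'$ are boundary sets and are traces of instances of one formula. By Lemma 3.3.1, $\ker D'$ has only finitely many images under these automorphisms.

Call two elements of $G(M')$ equivalent if they lie in exactly the same images. This relation is invariant under $\mathcal L$-automorphisms and has finitely many classes, so it is coarser than equality of Lascar strong types. In particular, membership in $\ker D'$ depends only on the $\mathcal L$-type over $M$.

On the other hand, $\ker D'$ is the interpretation of the predicate $\ker D$ of $M^{\rm ext}$. Therefore the clopen subset of $S$ given by $\ker D$ and its complement have disjoint images in the space $S_G(M)$ of $\mathcal L$-types. These images are closed and cover $S_G(M)$, so they are clopen. ∎

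### 3.4 The definably amenable radical

**Definition 3.4.1.** A *boundary kernel* of $G$ is a group $\ker D$, where $D$ is a boundary subset of $G=G(\mathbb M)$. The *radical* $\mathrm{Rad}(G)$ is the intersection of all boundary kernels.

Naming parameters does not change these notions, so they also apply to groups definable with parameters.

**Lemma 3.4.2.** *$\mathrm{Rad}(G)$ preserves a Keisler measure on $G$.*

*Proof.* By compactness of the space of measures, it suffices to treat finitely many $g_i\in\mathrm{Rad}(G)$ and finitely many definable $A_j\subseteq G$, and to find $\mu$ with $\mu(g_iA_j)=\mu(A_j)$ for all $i,j$. Choose a countable $\mathcal L_0\subseteq\mathcal L$ and a countable $M\prec\mathbb M|\mathcal L_0$ which contains the $g_i$ and over which $G$ and the $A_j$ are defined. Expand $\mathbb M|\mathcal L_0$ to an elementary extension of $M^{\rm ext}$.

If $D\subseteq G(M)$ is a boundary set, then so is $D(\mathbb M)$, by Lemma 3.1.3. Hence
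$$g_i\in G(M)\cap\ker D(\mathbb M)=\ker D.$$
By Proposition 3.2.2, the $g_i$ preserve a measure on the $\mathcal L_0(M)$-definable subsets of $G$. Any extension to all definable sets is as required. ∎

**Lemma 3.4.3.** *If $N\trianglelefteq G$ is definable, then $N\cap\mathrm{Rad}(G)\le\mathrm{Rad}(N)$.*

*Proof.* Let $D$ be a boundary subset of $N$, and let $u$ be a minimal idempotent of $S_N(\mathbb M^{\rm ext})$. For $B\in\langle D\rangle$, put
$$B^\sharp=\{g\in G:B\in gug^{-1}\}.$$
Since $u$ is definable, $B\mapsto B^\sharp$ is a Boolean homomorphism into $\mathrm{Def}^{\rm ext}(G)$.

We claim that it is $N$-equivariant. Conjugation by $g\in G$ is an automorphism of the semigroup $S_N(\mathbb M^{\rm ext})$, so $gug^{-1}$ is a minimal idempotent. Apply Lemma 2.2.4 to the restriction map onto $X_D$. It shows that $gug^{-1}$ and $gug^{-1}n^{-1}$ agree on $\langle D\rangle$ for all $n\in N$. Therefore
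$$ng\in(nB)^\sharp\iff B\in gug^{-1}n^{-1}\iff g\in B^\sharp,$$
which proves the claim.

By Lemma 3.4.2 and Corollary 2.3.5, $\mathrm{Rad}(G)$ preserves a measure $\mu$ on $\mathrm{Def}^{\rm ext}(G)$. The normal subgroup $N\cap\mathrm{Rad}(G)$ of $N$ then preserves the measure $B\mapsto\mu(B^\sharp)$. It lies in $\ker D$ by Lemma 3.1.2. ∎

**Theorem 1.** *Let $G$ be a $\emptyset$-definable group in an NIP theory.*

1. *$\mathrm{Rad}(G)$ is an intersection of $\emptyset$-definable normal subgroups $N$ with $\mathrm{Rad}(G/N)=1$.*
2. *$\mathrm{Rad}(G)$ is definably amenable.*
3. *Every normal subgroup of $G$ which preserves a Keisler measure on $G$ lies in $\mathrm{Rad}(G)$.*
4. *$\mathrm{Rad}(N)=N\cap\mathrm{Rad}(G)$ for every definable $N\trianglelefteq G$.*

*Proof.* (1) A boundary kernel is definable by Proposition 3.3.2. It has finitely many images under $\mathrm{Aut}(\mathbb M)$ by Lemma 3.3.1. These images are boundary kernels, and their intersection is $\emptyset$-definable. Thus $\mathrm{Rad}(G)$ is the intersection of the downward directed family $\mathcal F$ of $\emptyset$-definable finite intersections of boundary kernels.

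Let $N=\bigcap_i\ker D_i$ belong to $\mathcal F$. Each $D_i$ is a union of cosets of $N$, and its image in $G/N$ is a boundary set with kernel $(\ker D_i)/N$. So $\mathrm{Rad}(G/N)=1$.

(3) By Corollary 2.3.5, such a subgroup preserves a measure on $\mathrm{Def}^{\rm ext}(G)$. It lies in every boundary kernel by Lemma 3.1.2.

(4) Conjugation by $G$ permutes the boundary subsets of $N$, so $\mathrm{Rad}(N)$ is normal in $G$. By Lemma 3.4.2 it preserves a Keisler measure on $N$, which we may regard as one on $G$. Hence $\mathrm{Rad}(N)\le\mathrm{Rad}(G)$ by (3). The other inclusion is Lemma 3.4.3.

(2) For $N\in\mathcal F$, part (4) gives $\mathrm{Rad}(N)=\mathrm{Rad}(G)$. By Lemma 3.4.2, $\mathrm{Rad}(G)$ preserves a Keisler measure concentrated on $N$. By compactness it preserves one which is concentrated on every $N\in\mathcal F$. Every definable set containing $\mathrm{Rad}(G)$ contains a member of $\mathcal F$, and so has measure $1$. ∎

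**Corollary 3.4.4.** *An NIP group $G$ is definably amenable if and only if $G=\mathrm{Rad}(G)$. In that case every definable normal subgroup of $G$ is definably amenable.* ∎

**Theorem 2.** *Let $N_0\ge N_1\ge\cdots$ be definable normal subgroups of $G$, and let $I$ be the set of $i$ such that $N_{i-1}/N_i$ is not definably amenable. Then $G$ has an ict-pattern of depth $|I|$. If $G$ is strongly dependent, then $\mathrm{Rad}(G)$ is $\emptyset$-definable and $\mathrm{Rad}(G/\mathrm{Rad}(G))=1$.*

*Proof.* Let $i\in I$. By Theorem 1(2) and (4), $N_{i-1}/N_i$ is not contained in $\mathrm{Rad}(G/N_i)$. Pulling back a suitable boundary subset of $G/N_i$, we get a boundary set $D_i\subseteq G$ whose kernel contains $N_i$ but not $N_{i-1}$. Every finite initial segment of $(D_i)_{i\in I}$ is irredundant.

The Boolean combinations of two translates of $D_i$ are traces of instances of a single $\mathcal L$-formula $\psi_i$. By Lemma 3.1.4(2) and compactness, the formulas $\psi_i$ for $i\in I$ give an ict-pattern in $G$.

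Let $\mathcal F$ be as in the proof of Theorem 1. If $\mathrm{Rad}(G)\notin\mathcal F$, there is an infinite chain $N_0>N_1>\cdots$ in $\mathcal F$. Since $\mathrm{Rad}(G/N_i)=1$, no factor $N_{i-1}/N_i$ is definably amenable. So $G$ is not strongly dependent. ∎

**Remark 3.4.5.** The proof shows that if $\mathrm{Rad}(G)$ is not definable, then $G$ has an infinite descending chain of $\emptyset$-definable normal subgroups with no definably amenable factor. We know of no NIP group with such a chain.

### 3.5 The Ellis group of a semidirect product

From now on, groups are definable over an arbitrary model $M$. We abbreviate $S_X(M^{\rm ext})$ to $S_X$. Types are over $M^{\rm ext}$ and are realized in a monster model of $\mathrm{Th}(M^{\rm ext})$.

**Definition 3.5.1.** Let $H=V\rtimes L$ be $M$-definable. We say that $L$ *scales* $V$ if there is a central series $V=V_1\ge\dots\ge V_{r+1}=1$ of $M$-definable subgroups normalized by $L$ such that, for each $i$:

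1. $V_i/V_{i+1}$ is an $M$-definable vector space over an infinite $M$-definable field $F_i$;
2. $(F_i(M),+)$ is generated by the scalars $c$ such that some element of $L(M)$, central in $L$, acts on $V_i/V_{i+1}$ as multiplication by $c$.

**Notations 3.5.2.** Suppose that $L$ scales $V$, and let $\pi:H\to L$ be the projection. Let $\Sigma$ be a closed subsemigroup with $S_L\subseteq\Sigma\subseteq S_H$. Let $e$ be a minimal idempotent of $S_L$, and let $u=eue$ be a minimal idempotent of $\Sigma$. Put $E=u\Sigma u$ and $Z=V_r$. For $h\in H$, write
$$[h]=u\,\mathrm{tp}(h)\,u\in uS_Hu.$$

The type $\pi(u)$ is an idempotent of the group $eS_Le$, so $\pi(u)=e$. If $l\models e$, then $[l]=u$. If $\mathrm{tp}(h)\in\Sigma$, then $[h]\in E$.

In the next lemma, no independence between $z$, $v$ and $l$ is assumed.

**Lemma 3.5.3.** *Let $z\in Z$, $v\in V$ and $l\models e$. If $[vl]\in E$, then $[zvl]=[zl]\,[vl]$.*

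*Proof.* Put $\alpha=[vl]$. Then $\pi(\alpha^{-1})=e=\pi(u)$. So there are $m\in L$ and $w,w'\in V$ with $wm\models\alpha^{-1}$ and $w'm\models u$. Let
$$s=u\otimes\mathrm{tp}(z,v,l)\otimes\mathrm{tp}(w,w',m).$$
Fix $n$, and let $(c_i;z_i,v_i,l_i;w_i,w_i',m_i)_{i\le n}$ realize $s^{\otimes n}$. For $I\subseteq\{1,\dots,n\}$, put
$$y_{I,i}=\begin{cases}c_i\,(v_il_i)\,(w_im_i)&\text{if }i\in I,\\ c_i\,l_i\,(w_i'm_i)&\text{if }i\notin I,\end{cases}\qquad y_I=y_{I,1}\cdots y_{I,n}.$$
Each block $y_{I,i}$ has type $u$: its type is $\alpha\alpha^{-1}$ in the first case and $ueu$ in the second.

Insert $z_j$ into $y_I$ immediately after $c_j$. The $j$-th block then has type $[zvl]\alpha^{-1}$ if $j\in I$, and type $[zl]$ otherwise. Both types lie in $uS_Hu$, so the whole product has the same type as this block.

The new product equals $\tilde z_jy_I$, where $\tilde z_j=tz_jt^{-1}$ and $t=y_{I,1}\cdots y_{I,j-1}c_j$. Now $V$ centralizes $Z$, and $\pi(t)$ does not depend on $I$. Hence $\tilde z_j$ does not depend on $I$.

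If $[zvl]\alpha^{-1}\ne[zl]$, choose $A$ in the first type but not in the second. Then $\tilde z_jy_I\in A$ exactly when $j\in I$. Since $n$ is arbitrary, this contradicts NIP for $M^{\rm ext}$. So $[zvl]\alpha^{-1}=[zl]$, and the lemma follows. ∎

**Proposition 3.5.4.** *The map $\pi$ is an isomorphism from $E$ onto $eS_Le$.*

*Proof.* It is onto because $\pi(\Sigma)=S_L$. We prove injectivity by induction on $r$, the case $r=0$ being trivial. Let $\varphi:H\to H/Z$ be the quotient map. The induction hypothesis applies to $\varphi(\Sigma)$ and $\varphi(u)$. So it suffices to show that $\kappa=u$ whenever $\kappa\in E$ and $\varphi(\kappa)=\varphi(u)$.

Choose $v\in V$, $l\in L$ and $z\in Z$ with $vl\models u$ and $zvl\models\kappa$. Then $l\models e$. Let $F=F_r$, and write $c\cdot z$ for scalar multiplication in $Z$. Define
$$\chi(c)=[(c\cdot z)l]\qquad(c\in F(M)).$$
We have $\chi(0)=u$, and $\chi(1)=\kappa$ by Lemma 3.5.3.

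**Claim.** *$\chi$ is a homomorphism from $(F(M),+)$ to $E$.*

If $\chi(c)\in E$, then Lemma 3.5.3, with $c\cdot z$ in the role of $v$, gives $\chi(c'+c)=\chi(c')\chi(c)$ for all $c'\in F(M)$. In particular, $\chi(-c)=\chi(c)^{-1}$. So $\chi^{-1}(E)$ is an additive subgroup on which $\chi$ is a homomorphism.

Let $t\in L(M)$ be central in $L$ and act on $Z$ as the scalar $c$. Put $v'=tvt^{-1}$. Then $v'l$ and $(c\cdot z)v'l$ realize $tut^{-1}$ and $t\kappa t^{-1}$, both of which lie in $\Sigma$. By Lemma 3.5.3,
$$\chi(c)=[(c\cdot z)v'l]\,[v'l]^{-1}\in E.$$
Such scalars generate $(F(M),+)$, which proves the claim.

By Lemma 2.3.7 and Fact 2.3.6, there is $p\in S_F$ invariant under additive translation by $F(M)$. For externally definable $A\subseteq H(M)$, the set $\{c:A\in\chi(c)\}$ is externally definable, because $u\otimes\mathrm{tp}(z,l)\otimes u$ is a definable type. So
$$q=\{A:\{c:A\in\chi(c)\}\in p\}=\lim_{c\to p}\chi(c)$$
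is a complete type, and it lies in $\overline E\subseteq\Sigma$. By continuity and the invariance of $p$,
$$q\kappa=\lim_{c\to p}\chi(c+1)=q.$$
Therefore $(uqu)\kappa=uqu$ in the group $E$, and $\kappa=u$. ∎

### 3.6 The Ellis group of a group with a big cell

A *big cell* of an $M$-definable group $G$ is a triple $(V,L,U)$ of $M$-definable subgroups such that:

- (a) $L$ normalizes $V$ and $U$, and multiplication $V\times L\times U\to G$ is injective;
- (b) for $\Omega=VLU$, the set $S_\Omega$ contains a nonempty two-sided ideal of $S_G$;
- (c) $U$ is definably amenable and $U=U^{00}$;
- (d) $L$ scales $V$.

**Theorem 3.** *If $(V,L,U)$ is a big cell of $G$, then $\mathcal E(G,M)\cong\mathcal E(L,M)$. More precisely, there is an isomorphism $\theta$ from an ideal group of $S_G$ onto an ideal group of $S_L$ with $\theta(p)/G^{00}=p/G^{00}$.*

*Proof.* Put $H=VL$, and define $\delta:\Omega\to H$ by $\delta(hx)=h$ for $h\in H$ and $x\in U$. Suppose that $q\in S_G$ is fixed by $U(M)$. Since $q$ is definable, its global heir is fixed by $U$. Consequently,
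$$sq=\delta(s)q\qquad\text{for all }s\in S_\Omega.\tag{1}$$
By (c) and Fact 2.3.6, some $p_U\in S_U$ is fixed by $U(M)$. By (1) it is an idempotent. Consider the closed set
$$\Sigma_G=\{q\in S_\Omega:q\text{ is fixed by }U(M)\text{ and }qp_U=q\}.$$

If $q\in\Sigma_G$, then $q=\delta(q)p_U$ by (1). So $\delta$ is injective on $\Sigma_G$. If $q,q'\in\Sigma_G$, then
$$qq'=\delta(q)q'=\delta(q)\delta(q')p_U.$$
Thus $qq'$ concentrates on $HU=\Omega$. It follows that $qq'\in\Sigma_G$ and $\delta(qq')=\delta(q)\delta(q')$. Hence $\delta$ is an isomorphism of $\Sigma_G$ onto a closed subsemigroup $\Sigma$ of $S_H$.

Let $s\in S_L$ and $x\in U(M)$. Since $L$ normalizes $U$, we have $xs\in S_\Omega$ and $\delta(xs)=s$. So $xsp_U=sp_U$ by (1). Thus $sp_U\in\Sigma_G$ and $\delta(sp_U)=s$. This shows that $S_L\subseteq\Sigma$.

Let $e$ be a minimal idempotent of $S_L$. Then $e'=ep_U$ is an idempotent of $\Sigma_G$. Choose a minimal idempotent $u'$ of $S_G$ with $u'=e'u'e'$. Every $q\in u'S_Gu'$ lies in $S_\Omega$ by (b) and satisfies $q=e'qe'$, so it lies in $\Sigma_G$. Therefore $u'S_Gu'=u'\Sigma_Gu'$. It follows that $u=\delta(u')$ is a minimal idempotent of $\Sigma$ with $u=eue$. By Proposition 3.5.4,
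$$\theta=\pi\circ\delta:u'S_Gu'\to eS_Le$$
is an isomorphism.

Finally, $\theta$ sends $\mathrm{tp}(vlx)$ to $\mathrm{tp}(l)$. By (c) and Lemma 2.3.7, both $U$ and $V$ lie in $G^{00}$. This gives the last assertion. ∎

Now let $K$ be an infinite $M$-definable field, and put $k=K(M)$.

**Theorem 4.** *Let $\mathbf G$ be a smooth connected affine algebraic group over $k$ with $\mathbf G(k)$ Zariski dense. For every $k$-split torus $\mathbf A\le\mathbf G$,*
$$\mathcal E(\mathbf G(K),M)\cong\mathcal E(Z_{\mathbf G}(\mathbf A)(K),M).$$

*Proof.* Embed $\mathbf G$ in $\mathrm{GL}_m$. Choose a cocharacter $\lambda$ of $\mathbf A$ which takes different values on the different weights of $\mathbf A$ in $k^m$. Then $Z_{\mathbf G}(\lambda)=Z_{\mathbf G}(\mathbf A)$. Let $G,V,L,U$ be the groups of $K$-points of the groups in Subsection 2.4. By Theorem 3, it suffices to show that $(V,L,U)$ is a big cell. Condition (a) is Fact 2.4.1.

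For (b), let $J$ be the set of $p\in S_G$ all of whose members are Zariski dense in $\mathbf G$. It is nonempty because $\mathbf G$ is irreducible and $\mathbf G(k)$ is dense. It is closed and $G(M)$-invariant, hence a left ideal. It lies in $S_\Omega$ because $\Omega$ is Zariski open.

To see that $J$ is a right ideal, take $p\in J$, $q\in S_G$ and $b\models q$. If $pq$ concentrated on a proper closed subvariety $\mathbf Y$ over $k$, then $\{g\in\mathbf G(k):g\in\mathbf Yb^{-1}\}$ would belong to $p$. This is impossible, since a dense set of $k$-points remains dense after extending the field.

For (d), put $V_n=G\cap(1+\mathfrak m_{\ge n})$. These groups form a finite central series normalized by $L$. Taking the $\mathfrak m_n$-component identifies $V_n/V_{n+1}$ with an additive subgroup of $\mathfrak m_n(K)$. The element $\lambda(t)$ is central in $L$ and acts on this subgroup as $t^n$.

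Write $n=n_0n_1$, where $n_0$ is a power of the characteristic exponent of $K$ and $n_1$ is invertible in $K$. Put $F_n=\{x^{n_0}:x\in K\}$. By Lemma 2.4.2, the $n$-th powers of elements of $K$ generate $(F_n,+)$, so $V_n/V_{n+1}$ is an $F_n$-vector space. By the same lemma, the $n$-th powers of elements of $k$ generate $(F_n(M),+)$. This proves (d).

The same argument applies to $U$, so (c) follows from Lemma 2.3.7. ∎

**Corollary 3.6.1.** *Let $\mathbf G$ be connected reductive over $k$, with a maximal split torus $\mathbf A$ and a minimal parabolic subgroup $\mathbf P\supseteq\mathbf A$. Put $L=Z_{\mathbf G}(\mathbf A)(K)$. Then*
$$\mathcal E(\mathbf G(K),M)\cong\mathcal E(\mathbf P(K),M)\cong\mathcal E(L,M).$$
*If $L$ is definably amenable, in particular if $\mathbf G$ is quasi-split, this group is $L/L^{00}$. If $\mathbf G$ is split of rank $r$, it is $(K^\times/(K^\times)^{00})^r$.*

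*Proof.* Both $\mathbf G$ and $\mathbf P$ have dense sets of $k$-points, and $Z_{\mathbf G}(\mathbf A)=Z_{\mathbf P}(\mathbf A)$ is a Levi subgroup of $\mathbf P$ (see [Bo, §§18, 20, 21]). Apply Theorem 4 to both groups, and then Fact 2.3.6. In the quasi-split case the Levi subgroup is a maximal torus, so $L$ is abelian. In the split case $L\cong(K^\times)^r$. ∎

### 3.7 Newelski's conjecture

The following criterion has the same form as the one obtained in [YZ] over $\mathbb Q_p$.

**Lemma 3.7.1.** *Let $(V,L,U)$ be a big cell of $G$ with $L$ definably amenable. Then Newelski's conjecture holds for $G$ if and only if $L\cap G^{00}=L^{00}$.*

*Proof.* Theorem 3 and Fact 2.3.6 identify Newelski's map for $G$ with the natural map $L/L^{00}\to G/G^{00}$. ∎

**Corollary 3.7.2.** *Let $\mathbf G\ne1$ be split, semisimple and simply connected over $k$. Newelski's conjecture holds for $\mathbf G(K)$ if and only if $K^\times=(K^\times)^{00}$.*

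*Proof.* The group $G=\mathbf G(K)$ is generated by root groups isomorphic to $(K,+)$, so $G=G^{00}$. Apply Lemma 3.7.1 with $L\cong(K^\times)^r$. ∎

Yao and Zhang showed that, in a definable family of groups over a $p$-adically closed field, the members satisfying Newelski's conjecture form a definable set. They conjectured the same in the $o$-minimal case. We refute this using the central extensions of Conversano and Pillay [CP], with a varying parameter.

**Proposition 3.7.3.** *In the theory of real closed fields there is a definable family of groups $(G_\alpha)_{\alpha\in\mathrm{SO}_2}$ such that, over any model containing $\alpha$, Newelski's conjecture holds for $G_\alpha$ exactly when $\alpha\in\mathrm{SO}_2^{00}$. This set of parameters is not definable.*

*Proof.* Let $Q=\mathrm{SL}_2/\{\pm1\}$. The group $Q(\mathbb R)$ acts on $\mathbb P^1(\mathbb R)\cong\mathbb R/\mathbb Z$. The lifts of its elements to homeomorphisms of $\mathbb R$ form its universal cover $\tilde Q$. Let $s(g)$ be the lift with $s(g)(0)\in[0,1)$. Then
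$$s(g)s(g')=s(gg')+h(g,g'),$$
where $h$ takes values in $\{0,1\}$. The cocycle $h$ is determined by the circular order, so it is semialgebraic.

Write $C=\mathrm{SO}_2$ additively. For $\alpha\in C$, let $G_\alpha$ be $C\times Q$ with multiplication
$$(c,g)(c',g')=(c+c'+h(g,g')\alpha,\ gg').$$
The map $\iota:\tilde Q\to G_\alpha$ given by $s(g)+n\mapsto(n\alpha,g)$ is a homomorphism.

The upper and lower triangular subgroups of $Q(\mathbb R)$ each fix a point of the circle. Each lifts to $\tilde Q$ by choosing, for every element $g$, the lift which has a fixed point. This lift is $s(g)+\epsilon(g)$, where $\epsilon(g)\in\{0,-1\}$ is semialgebraic. Hence $g\mapsto(\epsilon(g)\alpha,g)$ is a definable homomorphism on each triangular subgroup of $Q$.

Let $V$, $A$ and $U$ be the images of the lower unipotent, diagonal and upper unipotent subgroups, and put $L=CA\cong C\times A$. Then $(V,L,U)$ is a big cell. For (b), take the ideal $J$ for $\mathrm{SL}_2$ from the proof of Theorem 4, project it to $S_Q$, and pull it back to $S_{G_\alpha}$. For (d), note that $L$ is abelian and $A$ acts on $V$ through all positive scalars. Conditions (a) and (c) are immediate.

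The group $A$ is the multiplicative group of positive elements, so $A=A^{00}$. By Lemma 3.7.1, Newelski's conjecture holds for $G_\alpha$ if and only if $C\cap G_\alpha^{00}=C^{00}$.

Suppose that $\alpha\in C^{00}$. Then $(c,g)\mapsto c+C^{00}$ is a homomorphism whose kernel is type-definable of bounded index. So $C\cap G_\alpha^{00}=C^{00}$.

Conversely, the connected Lie group $\tilde Q$ is generated by the two lifted unipotent subgroups. Therefore $(\alpha,1)\in\iota(\tilde Q)\le\langle U,V\rangle\le G_\alpha^{00}$. If $\alpha\notin C^{00}$, it follows that $C\cap G_\alpha^{00}\ne C^{00}$.

Finally, $C^{00}$ is the group of infinitesimal rotations, which is not definable. ∎

**Remark 3.7.4.** Corollary 3.6.1 reduces the computation for reductive groups to those which are anisotropic modulo their centre. We do not know whether these are definably amenable over every NIP field.
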